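\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Orbits of computably enumerable sets and upper cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much information the position of a computably enumerable set in the lattice of c.e.\ sets can force it to contain. We show that if $A$ is any c.e.\ set which is not creative and $D$ is noncomputable, then some automorphic image of $A$ fails to compute $D$ by a weak truth-table reduction, or even by a reduction whose use is bounded by a prescribed $\Delta^0_2$ function. Thus the creative sets form the only orbit consisting of wtt-complete sets, and the only orbit with a noncomputable wtt lower bound. For Turing reducibility we obtain the same conclusion whenever $A$ has cappable degree or semilow complement, extending a theorem of R.~Miller on low sets. It follows that an orbit which contains no complete set avoids every nontrivial upper cone. The proofs rest on a short construction of automorphisms based on finite games.
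\end{abstract}

\maketitle

\section{Introduction}

The idea that the complexity of a computably enumerable (c.e.) set should be reflected in the way it sits among the other c.e.\ sets goes back to Post \cite{P}, who hoped to find in this way a set which is neither computable nor complete. Such sets were first obtained by quite different means, but Post's program grew into the study of the lattice $\E$ of c.e.\ sets under inclusion. We now know that properties expressible in $\E$ can force a set to carry a great deal of information. Martin \cite{Ma} showed that maximal sets are high, and Harrington showed that the creative sets are definable (see \cite[Chapter XV]{S}). Harrington and Soare found a definable property of noncomputable sets which implies incompleteness \cite{HS1}, and another which implies Turing completeness and holds of some simple sets \cite{HS3}. Cholak and Harrington \cite{CH} showed that lower bounds on the double jump can also be enforced.

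Limits on what can be enforced come from automorphisms. Two c.e.\ sets are \emph{automorphic} if some automorphism of $\E$ takes one to the other, and the equivalence classes are called \emph{orbits}. Much is known about moving a set \emph{up} within its orbit. Every noncomputable c.e.\ set is automorphic to a high set \cite{C1,HS2}, and every c.e.\ set of noncappable degree is automorphic to a complete set \cite{HS2}. By a theorem of Harrington, no orbit of noncomputable sets lies below an incomplete c.e.\ degree (see \cite{HS2,Mi}).

Much less is known about moving a set \emph{down}. Epstein \cite{Ep} found a nonlow degree all of whose c.e.\ sets are automorphic to low sets. In their study of asymptotic density, Downey, Jockusch and Schupp \cite{DJS} found several properties which occur in exactly the nonlow c.e.\ degrees, and they used Epstein's theorem to show that one of these, the failure of the outer splitting property, is not definable. The basic problem in this direction is whether a particular noncomputable set can be coded into all the members of an orbit without making them all complete.

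\begin{ques}[Cone avoidance; see \cite{CDH,C2}]\label{question}
Let $A$ be an incomplete c.e.\ set and let $D$ be noncomputable. Is $A$ automorphic to a set $B$ with $D \nleq_T B$?
\end{ques}

The best previous result known to us is that of R.~Miller \cite{Mi}, who showed that the answer is positive when $A$ is low.

Our first theorem solves the problem completely for reductions with bounded use. For a function $f$, write $D \leq_f B$ if there is an $e$ such that $D = \Phi_e^B$ and, for every $x$, the use of $\Phi_e^B(x)$ is at most $f(x)$. Weak truth-table (wtt) reducibility is the case where $f$ is computable.

\begin{thm}\label{bounded}
Let $A$ be a c.e.\ set which is not creative, let $D$ be noncomputable, and let $f \leq_T 0'$. Then $A$ is automorphic to a set $B$ with $D \nleq_f B$.
\end{thm}

The set $A$ is not assumed to be incomplete. Creativity is the only obstruction, and so we obtain a converse to Harrington's definability theorem.

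\begin{cor}\label{creative}
Let $A$ be a c.e.\ set. Then the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is creative.
\item[(ii)] Every set automorphic to $A$ is wtt-complete.
\item[(iii)] Some noncomputable set is wtt-reducible to every set automorphic to $A$.
\end{itemize}
The same holds with truth-table or many-one reducibility in place of wtt-reducibility.
\end{cor}

In particular, any lattice-theoretic property which guarantees truth-table completeness, whether or not it is first order, already guarantees creativity. The completeness property of \cite{HS3} shows that the corollary is false for Turing reducibility. For Turing reducibility we prove the following. Recall that a c.e.\ degree is \emph{cappable} if it is $\mathbf 0$ or half of a minimal pair, and that $\overline A$ is \emph{semilow} if $\{e : W_e \cap \overline A \neq \emptyset\} \leq_T 0'$.

\begin{thm}\label{turing}
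Let $A$ be a c.e.\ set which has cappable degree or semilow complement, and let $D$ be noncomputable. Then $A$ is automorphic to a set $B$ with $D \nleq_T B$.
\end{thm}

Low sets have semilow complements, so this includes Miller's theorem. It also shows that no solution to Post's program can force a fixed noncomputable set to be coded.

\begin{cor}\label{post}
If a noncomputable set is Turing reducible to every member of an orbit, then the orbit contains a complete set.
\end{cor}

We do not settle Question \ref{question} for all incomplete sets. The remaining case is described in the final section.

Our automorphisms are $\Delta^0_3$, and we construct them from scratch. The use of a tree whose nodes guess which states are visited infinitely often, and which pull numbers from the right, comes from the method of Harrington and Soare \cite{HS2} and Cholak \cite{C1}. Our presentation of the tree is close to that of Cholak, Downey and Greenberg \cite{CDG}. The idea of asking from which states a player can force a number into a set is taken from the coding arguments of \cite{HS2}, and what we call a trap is a dynamic form of the configuration in Harrington's definition of creativity. We also use the preservation strategy of Sacks and the certification method of Robinson (see \cite{S}).

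There are two new ingredients. First, a single lemma on finite games replaces the consistency analysis of the usual method. Second, we turn the coding against the \emph{given} set $A$. If our opponent has a reliable way of forcing numbers into $B$, then we have a reliable way of forcing numbers into $A$, and this contradicts the hypothesis on $A$.

\section{Terminology and notation}

Our notation follows \cite{S}. In particular, $W_e$ is the $e$th c.e.\ set, $\Phi_e$ is the $e$th Turing functional, and $K$ is the halting problem. The use of a computation is the least number exceeding all its oracle queries. ``Almost all'' means all but finitely many, and $X =^* Y$ means that $X$ and $Y$ agree on almost all numbers.

By Myhill's theorem, a c.e.\ set $A$ is creative if and only if $K \leq_m A$. We also need the following result of Ambos-Spies, Jockusch, Shore and Soare (see also \cite[Chapter XIII]{S}).

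\begin{thm}[\cite{AJSS}]\label{prompt}
Let $\{A_s\}$ be a computable enumeration of $A$. The degree of $A$ is noncappable if and only if there is a computable function $q$, with $q(s) \geq s$, which has the following property. Every infinite $W_e$ has infinitely many elements $z$ such that $A_s \res z \neq A_{q(s)} \res z$, where $s$ is the stage at which $z$ enters $W_e$.
\end{thm}

Automorphisms will be obtained from the following standard lemma. Given sets $C_0, C_1, \dots$ and a binary string $\nu$, say that $x$ has \emph{pattern} $\nu$ if $C_n(x) = \nu(n)$ for all $n < |\nu|$.

\begin{lem}\label{match}
Let $\{C^0_n\}$ and $\{C^1_n\}$ be two lists of all the c.e.\ sets, with indices computable from $0''$. Suppose that each string is the pattern of infinitely many numbers with respect to one list if and only if it is so with respect to the other. Then there is a permutation $p \leq_T 0''$ of $\omega$ with $p(C^0_n) =^* C^1_n$ for all $n$. Hence $W \mapsto p(W)$ is an automorphism of $\E$.
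\end{lem}

\begin{proof}
We match two copies of $\omega$. At step $m$, take the least unmatched $x$ in copy $m \bmod 2$. Find the greatest $n \leq m$ such that some unmatched number in the other copy has the same pattern of length $n$ as $x$, and match $x$ with the least such number. This can be done using $0''$.

Now fix $n$. At almost every step we have $m \geq n$ and the pattern of $x$ of length $n$ occurs infinitely often, so the partner of $x$ has this pattern too.
\end{proof}

\section{Finite games}

There are two players, $0$ and $1$. A \emph{state} is a finite binary string, and position $n$ of a state \emph{belongs} to player $n \bmod 2$. An \emph{$i$-move} changes one or more digits of a state from $0$ to $1$, all in positions belonging to player $i$. Since moves increase the number of $1$'s, we may define and prove things by \emph{downward induction}, treating a state after all the states to which one can move from it.

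\begin{defn}
An \emph{arena} is a tuple $G = (M,H,O_0,O_1)$, where $M$ is a set of states of one length, $H, O_0, O_1$ partition $M$, and from each state of $O_i$ there is an $i$-move to a state of $M$.
\end{defn}

We think of $M$ as the legal states, of $H$ as the states in which play may stop, and of $O_i$ as the states in which player $i$ is obliged to move. When an arena is understood, all moves are between states of $M$.

A \emph{policy} for player $i$ is a partial function $r$ on $M$, defined at least on $O_i$, such that passing from $\mu$ to $r(\mu)$ is always an $i$-move. We fix for each player a \emph{default} policy, with domain exactly $O_i$. A \emph{play} is a finite sequence of states, each obtained from the preceding one by a move. It \emph{follows} $r$ if each of its states in the domain of $r$ is succeeded by its image under $r$, and all its other moves are $(1-i)$-moves. It is \emph{complete} if its last state is in $H$.

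\begin{defn}\label{win}
For $T \subseteq H$, define the set $W = \mathrm{Win}_i(T)$ by downward induction. A state $\mu \in M$ is in $W$ if and only if
\begin{itemize}
\item[(a)] every $(1-i)$-move from $\mu$ leads into $W$, and
\item[(b)] $\mu \in T \cup O_{1-i}$, or some $i$-move from $\mu$ leads into $W$.
\end{itemize}
\end{defn}

\begin{lem}\label{game}
Let $W = \mathrm{Win}_i(T)$.
\begin{itemize}
\item[(i)] Player $i$ has a \emph{winning policy}, such that every complete play which starts in $W$ and follows the policy ends in $T$.
\item[(ii)] Player $1-i$ has a \emph{spoiling policy} $r$ with the following property. Let $\mu \in M \setminus W$. If $r(\mu)$ is defined then $r(\mu) \notin W$. If it is undefined, then $\mu \notin T$ and no $i$-move leads from $\mu$ into $W$. Thus a play which starts outside $W$ and follows $r$ stays outside $W$ and does not end in $T$.
\end{itemize}
\end{lem}

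\begin{proof}
For (i), from each state of $W \setminus (T \cup O_{1-i})$ move into $W$, as we may by (b). Make no move from the other states of $W$, and use the default policy outside $W$. By (a), a play which starts in $W$ and follows this policy stays in $W$. Its last state is in $T \cup O_{1-i}$, and so is in $T$ if the play is complete.

For (ii), from a state outside $W$ make a $(1-i)$-move to a state outside $W$ whenever there is one, and use the default policy on $W$. If $\mu \in O_{1-i} \setminus W$, then (b) holds for $\mu$, so (a) fails and $r(\mu)$ is defined. Hence $r$ is a policy. If $\mu \notin W$ and $r(\mu)$ is undefined, then (a) holds and so (b) fails.
\end{proof}

We use this lemma in two ways. The first is to add a position. Suppose that the states of $G$ have length $n$, and let $i = n \bmod 2$ and $j = 1-i$. Let $G^+ = (M^+,H^+,O_0^+,O_1^+)$ be the arena obtained by replacing each state $\nu$ by the two states $\nu 0$ and $\nu 1$. For $T \subseteq H^+$, compute $W = \mathrm{Win}_i(T)$ in $G^+$. Define $G[T]$ to have legal states $W$, where play may stop in $T \cap W$, player $j$ is obliged to move in $O_j^+ \cap W$, and player $i$ is obliged to move in the remaining states of $W$. Conditions (a) and (b) show that $G[T]$ is an arena. Note that a player who is obliged to move from a state of $W$ in $G^+$ is still obliged to do so in $G[T]$.

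The second use concerns position $0$, which will record membership in $A$ or its image.

\begin{defn}
Let $G$ be an arena whose states have positive length, and let
$$Z = \mathrm{Win}_1(\{\mu \in H : \mu(0) = 1\}).$$
The states of $M \setminus Z$ are \emph{safe}. A state $\mu \in H \cap Z$ with $\mu(0) = 0$ is \emph{exposed}. A \emph{trap} is an exposed state from which there is no $0$-move.
\end{defn}

We call the winning policy of player $1$ for this target the \emph{forcing policy}. The \emph{settling policy} of player $0$ agrees with the spoiling policy on the safe states, and on $Z$ it makes a $0$-move whenever one exists.

\begin{lem}\label{safe}
Let $G$ be an arena whose states have positive length.
\begin{itemize}
\item[(i)] Every safe state $\mu$ has $\mu(0) = 0$. A play which starts in a safe state and follows the settling policy has only safe states.
\item[(ii)] If $G$ has no trap, then no play which follows the settling policy ends in an exposed state.
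\item[(iii)] If $G$ has no trap, then transferring the exposed states from $H$ to $O_0$ gives an arena with no exposed states.
\end{itemize}
\end{lem}

\begin{proof}
By downward induction, every $\mu \in M$ with $\mu(0) = 1$ is in $Z$. The rest of (i) is Lemma \ref{game}(ii). For (ii), an exposed state outside the domain of the settling policy is a trap. In (iii) we obtain an arena because each exposed state has a $0$-move. The transfer does not change the target, and clause (b) holds for the transferred states both before and after. So $Z$ is unchanged, by downward induction, and no exposed state remains.
\end{proof}

\section{Constructing automorphisms}

Fix a c.e.\ set $A$. Let $E_0 = A$ and $E_{2e+1} = E_{2e+2} = W_e$. We work with two copies of $\omega$, called \emph{side} $0$ and \emph{side} $1$, whose elements we call \emph{balls}. The set $E_n$ is given to us on side $n \bmod 2$, and we must enumerate its counterpart on the other side. Thus, on side $k$, the given enumerations make the $k$-moves and we act as player $1-k$.

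The construction has a \emph{bounded version}, for Theorem \ref{bounded}, and a \emph{Turing version}, for Theorem \ref{turing}. This section contains what is common to the two.

\subsection*{The tree}
Each node $\alpha$ of our tree is either \emph{ordinary} or a \emph{cell}, and it carries an arena $G_\alpha = (M_\alpha,H_\alpha,O_0^\alpha,O_1^\alpha)$. The root is ordinary. Its arena has only the empty state, in which play may stop. Cells have no children, and neither do ordinary nodes whose arenas have a trap. Let $\alpha$ be any other node.

If $\alpha$ has depth $3n$, its states will have length $n$. Its children are ordinary nodes, called \emph{extension nodes}. They are indexed by the pairs $(T,w)$ with $T \subseteq H_\alpha^+$ and $w \in \omega$, and are effectively ordered from left to right in type $\omega$. The child $\beta$ with index $(T,w)$ has arena $G_\alpha[T]$. It also has a set $C^k_\beta$ of balls on each side $k$. For $i = n \bmod 2$ we let $C^i_\beta = E_n$, while $C^{1-i}_\beta$ is enumerated by us, separately for each $\beta$.

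If $\alpha$ has depth $3n+1$ or $3n+2$, its children from left to right are
$$c_0,\ \beta_0,\ c_1,\ \beta_1,\ \dots$$
Each $c_w$ is a cell with arena $G_\alpha$. Each $\beta_w$ is ordinary, and its arena is obtained from $G_\alpha$ by transferring a set $U_\alpha$ from $H_\alpha$ to $O_0^\alpha$. In the Turing version, when the depth of $\alpha$ is $3n+1$, we let $U_\alpha$ be the set of exposed states. In all other cases $U_\alpha = \emptyset$.

At any moment, the \emph{$\alpha$-state} of a ball $x$ on side $k$ is the string whose digits are the current values $C^k_\beta(x)$, where $\beta$ runs in order through the extension nodes on the path from the root to $\alpha$ inclusive. It changes only finitely often, and its last value is the \emph{final} $\alpha$-state of $x$. If $\alpha$ has depth $3n$ and $x$ is on side $n \bmod 2$, then $x$ has the same $\beta$-state for all children $\beta$ of $\alpha$, and we call this its \emph{$\alpha^+$-state}.

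Balls are placed at nodes. The \emph{region} of $\alpha$ consists of $\alpha$ and its descendants. A ball is \emph{$\alpha$-good} if it enters the region of $\alpha$, never leaves it, has its $\alpha$-state in $M_\alpha$ at all times after entering, and has its final $\alpha$-state in $H_\alpha$. A ball \emph{shows} $\mu$ at $\alpha$ if, at the end of Step 2 of some stage of the construction below, it is in the region of $\alpha$ and $\mu$ is its $\alpha$-state or its $\alpha^+$-state.

\subsection*{Conditions and requests}
Each ordinary child of a node $\alpha$ has a \emph{condition}, which is a $\Pi^0_2$ statement about the course of the construction.

Suppose that $\alpha$ has depth $3n$, and let $i = n \bmod 2$. Let $T_\alpha$ be the set of $\mu \in H_\alpha^+$ such that
\begin{itemize}
\item[(T1)] infinitely many balls on side $i$ show $\mu$ at $\alpha$, and
\item[(T2)] some ball $x > n$ on side $i$ has final $\alpha^+$-state $\mu$.
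\end{itemize}
Here (T1) is $\Pi^0_2$ and (T2) is $\Sigma^0_2$. So the statement $T = T_\alpha$ can be written uniformly as $(\exists w) Q(\alpha,T,w)$ with $Q$ a $\Pi^0_2$ statement. The condition of the child $(T,w)$ is $Q(\alpha,T,w)$.

At the other depths, the condition of $\beta_w$ says that every ball $x \geq w$ is $\alpha$-good and that no ball $x \geq w$ on side $0$ has its final $\alpha$-state in $U_\alpha$. This is $\Pi^0_2$, because the final state lies in a given set exactly when the state lies there at infinitely many stages.

Write a $\Pi^0_2$ statement about the construction as $(\forall u)(\exists v)R(u,v)$, where $R(u,v)$ is decided by inspecting the stages up to $v$. Its number of \emph{confirmations} at stage $s$ is the greatest $m \leq s$ such that each $u < m$ has a witness $v < s$. This number can be computed at the beginning of stage $s$, and it is unbounded exactly when the statement is true.

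An ordinary child $\beta$ of $\alpha$ also has finitely many \emph{requests}, namely the pairs $(k,\mu)$ with $k \in \{0,1\}$ and $\mu \in H_\alpha \cup H_\beta$. A ball on side $k$ \emph{fits} $(k,\mu)$ if $\mu$ is its $\alpha$-state or its $\beta$-state, with one exception. Suppose that $\beta$ is an extension node, that we enumerate $C^k_\beta$, and that $\mu = \nu b \in H_\beta$. Then any ball on side $k$ with $\alpha$-state $\nu$ fits the request. If it is used to fill the request and $b = 1$, we enumerate it in $C^k_\beta$ at once.

\subsection*{Replies}
Each node has a policy for each player. These are the default policies, except as specified in later sections for cells and for nodes with traps. The \emph{reply} to a ball on side $k$ at a node $\xi$ is a $(1-k)$-move, or is undefined, according to the first of the following rules which applies.
\begin{itemize}
\item[(R1)] If the $\xi$-state of the ball is in $M_\xi$, use the policy of $\xi$ for player $1-k$.
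\item[(R2)] If $\xi$ is the extension child $(T,w)$ of $\gamma$, its new position belongs to player $k$, and the $\xi$-state is in $M_\gamma^+$, use the spoiling policy for $\mathrm{Win}_k(T)$ in $G_\gamma^+$.
\item[(R3)] Otherwise, use the reply which the ball would receive at the parent of $\xi$.
\end{itemize}
We carry out a reply by enumerating the ball in the corresponding sets.

\subsection*{The construction}
A ball is \emph{available} to a child $\xi$ of $\alpha$ if it is at $\alpha$ or in the region of a sibling to the right of $\xi$. When $\xi$ \emph{takes} an available ball, the ball is placed at $\xi$. Stage $s$ has three steps.

\emph{Step 1.} Place ball $s$ of each side at the root, and carry out stage $s$ of the enumerations of the sets $E_n$.

\emph{Step 2.} Each node other than the root with code at most $s$ has a turn, in order of depth and then from left to right. The actions of cells are specified later. An ordinary node goes through its unfilled requests. Whenever an available ball fits one of them, it takes one such ball and declares the request filled. Next it takes all available balls less than its number of previous \emph{ticks}. Finally, if all its requests are filled and its condition has more confirmations than it has had ticks, it ticks and declares all its requests unfilled.

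\emph{Step 3.} For each ball on the tree, carry out replies until the reply is undefined.

\medskip

Balls travel only downward or to the left, so a ball which leaves a region never returns to it. We enumerate a ball in a set belonging to $\beta$ only while it is in the region of $\beta$. Step 2 does not change the $\beta$-state of a ball which is already in the region of $\beta$. In particular, suppose that an $\alpha$-good ball remains from some stage on at a cell which is a child of $\alpha$. Then its $\alpha$-states from that time form a complete play following the policy of the cell.

\begin{lem}\label{reply}
Consider a ball on side $k$ in the region of $\beta$. If its $\beta$-state is in $M_\beta$, then a reply keeps it in $M_\beta$, and the reply is defined if this state is in $O^\beta_{1-k}$. If its $\beta$-state is not in $M_\beta$, then it receives the same reply as it would at $\beta$.
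\end{lem}

\begin{proof}
If $\xi$ is a child of $\gamma$, every state of $M_\xi$ restricts to a state of $M_\gamma$, and it lies in $O^\xi_i$ if its restriction lies in $O^\gamma_i$. Suppose that the ball is at $\xi$ and its $\beta$-state is in $M_\beta$. Under (R1) or (R2) the reply comes from a policy in $G_\xi$ or in $G_\gamma^+$, where $\xi$ or $\gamma$ respectively is in the region of $\beta$, and the first assertion follows. Under (R3) it follows by induction on the depth of $\xi$. If the $\beta$-state is not in $M_\beta$, then (R3) applies at every proper descendant of $\beta$.
\end{proof}

\begin{defn}
An ordinary node $\alpha$ is \emph{sound} if almost all balls are $\alpha$-good and each state of $H_\alpha$ is shown at $\alpha$ by infinitely many balls on each side. A cell is \emph{finitary} if it takes only finitely many balls, provided that its left siblings do so.
\end{defn}

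The root is sound. The next lemma is the main step of the verification. An ordinary node which ticks finitely often takes only finitely many balls. Hence, by induction from left to right:
\begin{itemize}
\item[$(*)$] Suppose that the cells among the children of $\alpha$ are finitary. If no child up to and including $\xi$ ticks infinitely often, then $\xi$ takes only finitely many balls.
\end{itemize}

\begin{lem}\label{child}
Suppose that $\alpha$ is sound, that the cells among its children are finitary, and that some ordinary child has a true condition. Then some child of $\alpha$ ticks infinitely often. The leftmost such child, which we call the \emph{true child}, is sound and has a true condition.
\end{lem}

\begin{proof}
Suppose that no child ticks infinitely often, and let $\beta$ have a true condition. For each request of $\beta$, infinitely many balls show at $\alpha$ a state in which they fit it. This follows from the soundness of $\alpha$, together with (T1) if $\beta$ is an extension node. By $(*)$, almost all of these balls are available to $\beta$ on its turn at the stage in question. So all requests of $\beta$ are filled after its last tick, and it ticks again. This is a contradiction.

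Now let $\beta$ be the true child. Its condition is true, having unboundedly many confirmations. Its requests are filled infinitely often, so each state of $H_\beta$ is shown at $\beta$ by infinitely many balls on each side. Call a ball \emph{regular} if it is $\alpha$-good and is never taken by a left sibling of $\beta$. Almost all balls are regular, by $(*)$. Every regular ball is eventually taken by $\beta$ and then stays in its region. It remains to check the states of these balls.

\textbf{Case 1.} $\beta = \beta_w$. Then $M_\beta = M_\alpha$ and $H_\beta = H_\alpha \setminus U_\alpha$. On side $0$, almost no ball ends in $U_\alpha$, by the condition of $\beta$. On side $1$, no regular ball ends in $U_\alpha \subseteq O_0^\beta$, by Lemma \ref{reply}.

\textbf{Case 2.} $\beta$ is an extension node, and $\alpha$ has depth $3n$. Let $i = n \bmod 2$, $j = 1-i$, $T = T_\alpha$, and $W = M_\beta = \mathrm{Win}_i(T)$.

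Consider first side $i$. A final $\alpha^+$-state shared by infinitely many balls lies in $H_\alpha^+$ and satisfies (T1) and (T2), since $\alpha$ is sound. So almost all balls on side $i$ end in $T$.

Suppose that a regular ball on side $i$ is at some time in the region of $\beta$ with its $\beta$-state outside $W$. This state is always in $M_\alpha^+$. By Lemma \ref{reply} and (R2), the ball is governed by the spoiling policy for as long as its state is outside $W$. The only other changes of its state are $i$-moves in Step 1, and these occur when the reply is undefined. By Lemma \ref{game}(ii), the ball never returns to $W$ and does not end in $T$. So there are only finitely many such balls. Almost all balls on side $i$ therefore stay in $W$ and end in $T \cap W = H_\beta$.

Next we claim that $\nu 0 \in W$ for every $\nu \in M_\alpha$. We use downward induction. A $j$-move does not change the last digit, so (a) holds for $\nu 0$ by the inductive hypothesis. If $\nu \in O_j^\alpha$, then (b) is immediate. If $\nu \in O_i^\alpha$, there is an $i$-move from $\nu$ to some $\nu' \in M_\alpha$, and $\nu' 0 \in W$, so (b) holds. Finally suppose that $\nu \in H_\alpha$. The request $(i,\nu)$ is filled infinitely often, so by the preceding paragraph $\nu 0$ or $\nu 1$ is in $W$. In the first case we are done. In the second, the $i$-move from $\nu 0$ to $\nu 1$ gives (b). This proves the claim.

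Now consider a regular ball on side $j$. It enters the region of $\beta$ in a state of $H_\beta$ or in a state $\nu 0$ with $\nu \in M_\alpha$, and hence in $W$. Its changes in Step 1 are $j$-moves in $G_\alpha^+$, which keep it in $W$ by (a). Replies keep it in $W$ by Lemma \ref{reply}. Its final state is not in $O_i^\beta$, by the same lemma. Nor is it in $O_j^\beta$, because its final $\alpha$-state is in $H_\alpha$. So it ends in $H_\beta$.
\end{proof}

The hypotheses of the lemma hold at every sound node of depth $3n$ without a trap. The \emph{true path} starts at the root and passes to the true child for as long as the lemma applies.

\begin{lem}\label{auto}
Suppose that the true path $\alpha_0, \alpha_1, \dots$ is infinite, and let $B = C^1_{\alpha_1}$. Then a permutation $p \leq_T 0''$ induces an automorphism of $\E$ with $p(A) =^* B$.
\end{lem}

\begin{proof}
Let $C^k_n = C^k_{\alpha_{3n+1}}$. Both lists contain all the c.e.\ sets, and $0''$ computes the true path. Suppose that infinitely many balls on one side have pattern $\nu$. Let $n \geq |\nu|$. Since $\alpha_{3n+1}$ is sound, $\nu$ has an extension in $H_{\alpha_{3n+1}} \subseteq T_{\alpha_{3n}}$. By (T2), some ball $x > n$ on side $n \bmod 2$ has pattern $\nu$. As $n$ was arbitrary, infinitely many balls on each side have pattern $\nu$. Now apply Lemma \ref{match}.
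\end{proof}

\section{Creative sets and bounded reductions}

We first specify the action of an ordinary node $\alpha$ whose arena has a trap. Fix a trap $\mu$, and let $x_0, x_1, \dots$ list without repetition the balls on side $0$ which show $\mu$ at $\alpha$, in the order in which they do so. The node uses the forcing policy on $x_n$ as soon as $x_n$ has been listed and $n$ has entered $K$. Otherwise it uses the default policies.

\begin{lem}\label{trap}
If a sound node has a trap, then $A$ is creative.
\end{lem}

\begin{proof}
If $\alpha$ is sound, the list above is infinite and computable, and almost every $x_n$ is $\alpha$-good. Consider such an $x_n$. The default policy makes no move from $\mu \in H_\alpha$. Step 1 cannot take $x_n$ out of the state $\mu$, since there is no $0$-move from $\mu$. So if $n \notin K$, the ball stays in state $\mu$ and $x_n \notin A$. If $n \in K$, its states form a complete play which starts at $\mu$ and follows the forcing policy, and so $x_n \in A$. Hence $K \leq_m A$.
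\end{proof}

Now let $D$ be noncomputable. We may assume that $D \leq_T 0'$, since otherwise no c.e.\ set computes $D$. Fix a computable approximation $\{D_s\}$ to $D$ and, in the bounded version, a computable approximation $\{f_s\}$ to $f$. A node $\alpha$ of depth $3e+2$ works with the set $B = C^1_\gamma$, where $\gamma$ is its ancestor of depth $1$. In the Turing version its requirement is
$$N_e : \quad \Phi_e^B \neq D.$$
In the bounded version, $N_e$ says that $\Phi_e$ does not witness $D \leq_f B$.

The strategy is to preserve computations by collecting the balls below their uses in a cell, and keeping those balls safe. We preserve a computation only when the relevant balls are already safe. In the bounded version we know in advance which balls can matter, so we collect them first and let the settling policy either make them safe or put them into $B$.

The \emph{threshold} of a cell $c_w$ is the least $t \geq w$ which exceeds all balls taken so far by its left siblings. Each child $c_w$ of $\alpha$ uses the settling policy on side $1$. It keeps a list of values $v_0, \dots, v_{l-1}$, initially empty. On its turn at stage $s$, with threshold $t$, it acts as follows.
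\begin{itemize}
\item[(P1)] If $t$ or $B \res t$ has changed since its last turn, it erases the list, so that $l = 0$.
\item[(P2)] In the bounded version only, it takes all available balls $y$ on side $1$ with $t \leq y < f_s(l)$.
\item[(P3)] Suppose that $v_x = D_s(x)$ for all $x < l$, and that $\Phi_{e,s}^B(l)$ converges with the current $B$, with use $u$. Suppose also that every ball $y \in [t,u)$ on side $1$ which is not yet in $B$ has a safe $\alpha$-state, and is either at $c_w$ or available to it. Then $c_w$ takes those of these balls which it does not already have, and appends the value of the computation to its list.
\end{itemize}

\begin{lem}\label{preserve}
Let $\alpha$ be a sound node of depth $3e+2$ without a trap. Then Lemma \ref{child} applies to $\alpha$, and $N_e$ is met.
\end{lem}

\begin{proof}
Suppose that the left siblings of $c_w$ take only finitely many balls. Then $t$ and $B \res t$ reach limits, so the list is erased only finitely often. If it afterwards grew forever, then for each $x$ we would have $v_x = D_s(x)$ for infinitely many $s$. This would make $D$ computable. So $l$ reaches a limit, (P3) applies only finitely often, and the bound in (P2) reaches a limit. Thus $c_w$ is finitary. Since $\alpha$ is sound and $U_\alpha = \emptyset$, the condition of $\beta_w$ is true for all large $w$. So Lemma \ref{child} applies.

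Let $\beta_w$ be the true child, and let $t$ and $l$ be the final values for $c_w$. Each ball $y \geq t$ is $\alpha$-good and is never taken by a left sibling of $c_w$. So it stays at $c_w$ if $c_w$ ever takes it, and otherwise it is eventually always available to $c_w$. By Lemma \ref{safe}(i), such a ball on side $1$ never enters $B$ once it is at $c_w$ in a safe state. Hence $v_x = \Phi_e^B(x)$ for each entry $v_x$ of the final list.

Suppose that $N_e$ fails. Then for all large $s$ we have $v_x = D_s(x)$ for all $x < l$, and the true computation $\Phi_e^B(l)$ has appeared, say with use $u$. Let $y \in [t,u) \setminus B$ be a ball on side $1$. Its final $\alpha$-state $\mu$ lies in $H_\alpha$ and has $\mu(0) = 0$, so it is either safe or exposed.

In the Turing version $G_\alpha$ has no exposed states, by Lemma \ref{safe}(iii). In the bounded version $y < u \leq f(l)$, so $c_w$ takes $y$, and $\mu$ is not exposed by Lemma \ref{safe}(ii). In either version, then, $\mu$ is safe. It follows that (P3) eventually applies again, contrary to the choice of $l$.
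\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Use the bounded version, in which the cells whose parents have depth $3n+1$ never take any balls. By Lemma \ref{trap}, no sound node has a trap. Lemma \ref{child} applies to sound nodes of depth $3n+1$ because $U_\alpha = \emptyset$, and we have seen that it applies at the other depths. So the true path is infinite. By Lemmas \ref{auto} and \ref{preserve}, $A$ is automorphic to $p(A)$, where $p(A) =^* B$ and $D \nleq_f B$. A finite change in the oracle can be built into a reduction without increasing its use, so $D \nleq_f p(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{creative}]
The creative sets are definable in $\E$ and are many-one complete, so (i) implies (ii) for each of the three reducibilities. Clearly (ii) implies (iii). For the remaining implication, choose $f \leq_T 0'$ dominating every computable function. If $D \leq_{wtt} B$, then by building in finitely many values of $D$ we get $D \leq_f B$. So by Theorem \ref{bounded}, (iii) fails for each of the three reducibilities unless $A$ is creative.
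\end{proof}

\section{Turing degrees, cappability, and semilow complements}

With no bound on the use, we cannot afford to collect balls before we know that they are safe. Instead we remove the exposed states altogether. For this we must show that only finitely many balls on side $0$ end in an exposed state. The idea is that each such ball gives us one opportunity to change $A$ at a time of our choosing.

Assume in this section that $A$ has cappable degree or semilow complement. Then $A$ is not creative. In the first case it is incomplete. In the second, $K \leq_m A$ would make $\overline K$ semilow, whereas $\{e : W_e \nsubseteq K\}$ is $\Sigma^0_2$-complete.

We use the Turing version of the construction. It remains to specify the cells $c_w$ whose parent $\alpha$ has depth $3n+1$. They use the forcing policy on side $0$. Thus an $\alpha$-good ball on side $0$ which is taken by $c_w$ in an exposed state, and which stays there, must enter $A$. The rule for taking balls depends on the hypothesis.

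\emph{The cappable case.} Let $w = \langle e,j \rangle$. Suppose that $c_w$ is empty on its turn at stage $s$, that some $z > j$ enters $W_e$ at stage $s$, and that some ball $x < z$ on side $0$ is available and has an exposed $\alpha$-state. Then $c_w$ takes the least such $x$.

\emph{The semilow case.} Let $g$ be a computable function with values in $\{0,1\}$ such that $\lim_s g(i,s)$ exists for all $i$, and equals $1$ exactly when $W_i \nsubseteq A$. For each cell and each value $t$ of its threshold we enumerate a set $V$, with an index $i$ given by the Recursion Theorem. The cell $c_w$ acts only on those turns at which the statement
\begin{equation}\label{allgood}
\text{every ball } x \geq w \text{ is $\alpha$-good}
\end{equation}
has a new confirmation. It finds the least available ball $x \geq t$ on side $0$ with an exposed $\alpha$-state, if there is one, and enumerates $x$ in $V$. It then searches for the least $s' \geq s$ such that $x \in A_{s'}$ or $g(i,s') = 1$, where $s$ is the current stage. The search ends because $x \in W_i$. The cell takes $x$ if $x \notin A_{s'}$.

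\begin{lem}\label{clean}
Lemma \ref{child} applies to every sound node $\alpha$ of depth $3n+1$.
\end{lem}

\begin{proof}
By Lemma \ref{trap}, $\alpha$ has no trap. We must show that the cells $c_w$ are finitary and that some $\beta_w$ has a true condition. As $\alpha$ is sound, the latter holds if only finitely many balls on side $0$ end in an exposed state.

\textbf{Case 1.} $A$ has cappable degree. A cell can become empty only when its ball is taken by a left sibling or leaves the region of $\alpha$. Only finitely many balls leave this region, so the cells are finitary.

Suppose that no $\beta_w$ has a true condition. Then infinitely many balls on side $0$ end in an exposed state and, by $(*)$, each child of $\alpha$ takes only finitely many balls. Let $q(s)$ be the least $s' \geq s$ such that every $\alpha$-good ball taken by one of the cells $c_w$ at stage $s$ has, by stage $s'$, entered $A$ or left that cell. This function is total. It is computable, since only finitely many balls are not $\alpha$-good.

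Let $W_e$ be infinite and $w = \langle e,j \rangle$. Some $\alpha$-good ball on side $0$ ends in an exposed state and is never taken by $c_w$ or its left siblings. It is eventually always available to $c_w$, so $c_w$ cannot remain empty forever. Thus $c_w$ has a permanent occupant $x$. Different cells have different permanent occupants, so $x$ is $\alpha$-good for almost all $j$. For such $j$, the ball $x$ was taken at a stage $s$ at which some $z > \max(x,j)$ entered $W_e$, and $x \in A_{q(s)} \setminus A_s$. By Theorem \ref{prompt} the degree of $A$ is noncappable, a contradiction.

\textbf{Case 2.} $\overline A$ is semilow. If \eqref{allgood} is false, then $c_w$ acts only finitely often. Suppose that \eqref{allgood} is true and that the left siblings of $c_w$ take only finitely many balls. Let $t$ be the final threshold and $V = W_i$ the corresponding set. Each $x \in V$ is either found to be in $A$ by the search, or is taken by $c_w$, stays there, and enters $A$. So $V \subseteq A$, and $g(i,s) = 0$ for almost all $s$. Hence $c_w$ takes only finitely many balls, and the cells are finitary.

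Under the same assumptions, no ball $x \geq t$ on side $0$ ends in an exposed state. Indeed, the least such $x$ is not in $A$, so it is never taken by $c_w$. It is therefore eventually always the least available ball $\geq t$ on side $0$ with an exposed state. It is then enumerated in $V$, contradicting $V \subseteq A$.

Now if no $\beta_w$ had a true condition, then by $(*)$ these assumptions would hold for all large $w$. Only finitely many balls on side $0$ would then end in an exposed state, and so some $\beta_w$ would have a true condition after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{turing}]
By Lemmas \ref{trap}, \ref{preserve} and \ref{clean}, the true path is infinite. By Lemmas \ref{auto} and \ref{preserve}, $A$ is automorphic to a set which differs finitely from $B$, and $D \nleq_T B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{post}]
By Theorem \ref{turing}, every member of such an orbit has noncappable degree. By Harrington and Soare \cite{HS2}, every c.e.\ set of noncappable (equivalently, promptly simple) degree is automorphic to a complete set.
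\end{proof}

\section{The remaining case of the cone avoidance problem}

Question \ref{question} remains open for incomplete sets whose orbits contain neither a set of cappable degree nor a set with semilow complement. All of our argument applies to these sets except Lemma \ref{clean}. We do not know whether the cells in that lemma can be arranged to work under the sole assumption that $A$ is incomplete.

By Theorem \ref{bounded}, any counterexample would have to make essential use of unbounded reductions. If every set in the orbit of an incomplete c.e.\ set computed the same noncomputable set $D$, then for each $f \leq_T 0'$ the orbit would contain a set from which $D$ cannot be computed with use bounded by $f$.

\begin{thebibliography}{99}

\bibitem{AJSS} K. Ambos-Spies, C. G. Jockusch, Jr., R. A. Shore and R. I. Soare, \emph{An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees}, Trans. Amer. Math. Soc. 281 (1984), 109--128.

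\bibitem{C1} P. Cholak, \emph{Automorphisms of the lattice of recursively enumerable sets}, Mem. Amer. Math. Soc. 113 (1995), no. 541.

\bibitem{C2} P. Cholak, \emph{Some recent research directions in the computably enumerable sets}, arXiv:1312.5979.

\bibitem{CDG} P. Cholak, R. Downey and N. Greenberg, \emph{Low$_2$ computably enumerable sets have hyperhypersimple supersets}, arXiv:2412.01939.

\bibitem{CDH} P. Cholak, R. Downey and L. Harrington, \emph{The complexity of orbits of computably enumerable sets}, Bull. Symbolic Logic 14 (2008), 69--87.

\bibitem{CH} P. Cholak and L. Harrington, \emph{On the definability of the double jump in the computably enumerable sets}, J. Math. Log. 2 (2002), 261--296.

\bibitem{DJS} R. G. Downey, C. G. Jockusch, Jr. and P. E. Schupp, \emph{Asymptotic density and computably enumerable sets}, J. Math. Log. 13 (2013); arXiv:1307.0040.

\bibitem{Ep} R. Epstein, \emph{The nonlow computably enumerable degrees are not invariant in $\E$}, Trans. Amer. Math. Soc. 365 (2013), 1305--1345.

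\bibitem{HS1} L. Harrington and R. I. Soare, \emph{Post's program and incomplete recursively enumerable sets}, Proc. Nat. Acad. Sci. U.S.A. 88 (1991), 10242--10246.

\bibitem{HS2} L. Harrington and R. I. Soare, \emph{The $\Delta^0_3$-automorphism method and noninvariant classes of degrees}, J. Amer. Math. Soc. 9 (1996), 617--666.

\bibitem{HS3} L. Harrington and R. I. Soare, \emph{Definable properties of the computably enumerable sets}, Ann. Pure Appl. Logic 94 (1998), 97--125.

\bibitem{Ma} D. A. Martin, \emph{Classes of recursively enumerable sets and degrees of unsolvability}, Z. Math. Logik Grundlagen Math. 12 (1966), 295--310.

\bibitem{Mi} R. Miller, \emph{Orbits of computably enumerable sets: low sets can avoid an upper cone}, Ann. Pure Appl. Logic 118 (2002), 61--85.

\bibitem{P} E. L. Post, \emph{Recursively enumerable sets of positive integers and their decision problems}, Bull. Amer. Math. Soc. 50 (1944), 284--316.

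\bibitem{S} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer-Verlag, Berlin, 1987.

\end{thebibliography}

\end{document}
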